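\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\J}{\mathsf J}
\newcommand{\E}{\mathsf E}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\SC}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\renewcommand{\P}{\mathcal P}
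\newcommand{\tes}{\tau\text{-}\mathrm{es}}

\title{Effective transitivity of mutation of $\tau$-exceptional sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that mutation of the $\tau$-exceptional sequences with a given $\tau$-perpendicular category is transitive as soon as it has one finite orbit, and that $O(m^2(1+\log \ell))$ powers of mutations then connect any two sequences of $m$ modules of relative length at most $\ell$. This bound is optimal up to an absolute constant. It also holds over every hereditary algebra.
\end{abstract}
\maketitle

\section*{Introduction}

Buan and Marsh \cite{bm} used $\tau$-tilting theory \cite{air} and Jasso's reduction \cite{jasso} to define $\tau$-exceptional sequences over any finite-dimensional algebra $\Lambda$. Such a sequence has a $\tau$-perpendicular category, which is zero precisely when the sequence is complete. We write $\tes(\W)$ for the set of sequences whose $\tau$-perpendicular category is $\W$. They all have the same number $m$ of terms, namely the corank of $\W$.

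Over a hereditary algebra these are the classical exceptional sequences, and their mutation is transitive by theorems of Crawley-Boevey \cite{cb} and Ringel \cite{rin}. Buan, Hanson and Marsh \cite{bhm} extended the mutation operators $\varphi_i$ to arbitrary algebras, where they are only partially defined and transitivity can fail. Transitivity is known for Nakayama algebras \cite{bkt} and for acyclic quivers over commutative local algebras \cite{nonis}. The result closest to ours is the main theorem of \cite{bhm2}: if $\Lambda$ is $\tau$-tilting finite, then each $\tes(\W)$ is a single orbit. Its proof enlarges a torsion class step by step, and does not estimate the number of steps in terms of the given modules. Estimates are known in Dynkin type, in the language of reflection factorizations. The mutation graph has radius $\binom n2$ in type $A_n$ \cite[Thm.~10.3]{ar}, and radius at least $\binom n2$ in every Dynkin type of rank $n$ \cite[Thm.~6.18]{heller}.

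In this paper, we weaken the hypothesis of \cite{bhm2} and make its conclusion quantitative. Let $\Lambda$ be arbitrary, and suppose only that $\tes(\W)$ contains \emph{one finite orbit}. We prove that any two sequences $\X=(X_1,\dots,X_m)$ and $\X'=(X'_1,\dots,X'_m)$ in $\tes(\W)$ satisfy $\X'=\varphi_{i_N}^{a_N}\cdots\varphi_{i_1}^{a_1}(\X)$ for some integers $a_1,\dots,a_N$, where
\begin{equation}\label{eq:bound}
N\leq \binom m2+\sum_{j=1}^{m-1}(m-j)\Bigl(\lfloor\log_2\lambda(X_j)\rfloor+\lfloor\log_2\lambda(X'_j)\rfloor\Bigr)
\end{equation}
(Theorem~\ref{thm:main}). For complete sequences, $\lambda$ is the composition length. In general it is a length relative to $\W$; see Definition~\ref{def:length}. Thus $\binom m2(1+2\log_2\ell)$ powers of mutations suffice when $\lambda\leq\ell$ on all terms, whatever the algebra. The same bound holds for all hereditary algebras, so it also refines the theorems of \cite{cb,rin}. It is necessary to count powers: for the Kronecker algebra, the number of single mutations grows linearly with $\ell$.

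We then show that the order $m^2(1+\log\ell)$ is \emph{optimal}, simultaneously for all $m\geq3$ and $\ell\geq 1$, among the cases where $\tes(\W)$ is finite (Theorem~\ref{thm:optimal}). For complete sequences over hereditary algebras, it is optimal up to a factor of order $\log m$ (Proposition~\ref{prop:complete}). The algebras in these examples are $\tau$-tilting infinite, and we do not decide whether the factor $\log\ell$ is needed when $\Lambda$ itself is $\tau$-tilting finite.

We follow \cite{bhm2} in using the orderings of a gen-minimal module as normal forms. The reduction to normal form decreases lengths, as Ringel's does, and we control it by a potential similar to that used for lattice basis reduction in \cite{lll}. Section~\ref{sec1} contains the background. We prove transitivity in Section~\ref{sec2}, the bound in Section~\ref{sec3}, and its optimality in Section~\ref{sec4}.

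\section{Background}\label{sec1}

Let $\Lambda$ be a basic finite-dimensional algebra over a field $\Bbbk$, and let $\mods\Lambda$ be its category of finite-dimensional left modules. The rank $n$ of $\Lambda$ is the number of simple modules. Modules are taken up to isomorphism, and $\delta(M)$ is the number of indecomposable summands of a basic object $M$. The symbols ${}^\perp(-)$ and $(-)^\perp$ refer to the vanishing of $\Hom$, and $\Gen M$ consists of the factor modules of modules in $\add M$. We do not assume that $\Lambda$ is $\tau$-tilting finite.

\subsection{Torsion classes and $\tau$-perpendicular categories}

A basic module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$. A basic object $T=M\oplus P[1]$ is \emph{support $\tau$-rigid} if $M$ is $\tau$-rigid, $P$ is projective and $\Hom(P,M)=0$. Its \emph{$\tau$-perpendicular category} is
$$\J(T)=M^\perp\cap{}^\perp\tau M\cap P^\perp.$$
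For indecomposable objects we put $|M|=M$ and $|P[1]|=P$, so that $\J(|T|)=\J(T)$.

By \cite{as}, we have $\Hom(N,\tau M)=0$ if and only if $\Ext^1(M,\Gen N)=0$. If $M$ is $\tau$-rigid, then $\Gen M\subseteq{}^\perp\tau M$ are torsion classes. We write $0\to t_MN\to N\to f_MN\to0$ for the canonical sequence with $t_MN\in\Gen M$ and $f_MN\in M^\perp$. The $\Ext$-projective objects of a subcategory $\mathcal T$ are denoted by $\P(\mathcal T)$.

Part (a) of the next result allows all constructions to be carried out inside a $\tau$-perpendicular category $\V$. We then add $\V$ to the notation, as in $\tau_\V$ and $\J_\V$.

\begin{proposition}[\cite{air,bh,bm,dirrt,jasso}; see also {\cite[Sect.~2]{bhm}}]\label{prop:reduction}
Let $T$ be a support $\tau$-rigid object, $M$ a $\tau$-rigid module and $P$ a basic projective module.
\begin{enumerate}[(a)]
\item The subcategory $\J(T)$ is wide, and is equivalent to the module category of an algebra of rank $n-\delta(T)$. We call $\delta(T)$ its corank. It is also the $\tau$-perpendicular category of some $\tau$-rigid module.
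\item There is an additive bijection $\E_T$, preserving indecomposability, from the objects $X$ with $T\oplus X$ support $\tau$-rigid to the support $\tau$-rigid objects of $\J(T)$. It satisfies $\J(T\oplus X)=\J_{\J(T)}(\E_TX)$.
\item For $X$ indecomposable, $\E_MX$ is a module if and only if $X$ is a module outside $\Gen M$. In that case $\E_MX=f_MX$.
\item A module in $P^\perp$ is $\tau$-rigid in $\J(P)$ if and only if it is $\tau$-rigid in $\mods\Lambda$. The map $\E_{P[1]}$ fixes such modules.
\item The functor $f_M$ gives a bijection from the indecomposables of $\P({}^\perp\tau M)$ outside $\add M$ to the indecomposable projectives of $\J(M)$.
\end{enumerate}
\end{proposition}

\begin{lemma}[{\cite[Lems.~1.7, 1.11 and 1.12]{bhm}}]\label{lem:two}
Let $A\neq C$ be indecomposable $\tau$-rigid modules.
\begin{enumerate}[(a)]
\item We have $\Gen A\neq\Gen C$.
\item If $A\oplus C$ is $\tau$-rigid and $C\in\Gen A$, then $C\notin\P({}^\perp\tau A)$.
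\item If $C\in\P({}^\perp\tau A)$ and $A\in\P({}^\perp\tau C)$, then $A$ and $C$ are projective.
\end{enumerate}
\end{lemma}

A module is \emph{gen-minimal} if none of its indecomposable summands is generated by the others. A subcategory is \emph{right finite} if it equals $\J(U)$ for a gen-minimal $\tau$-rigid module $U$.

\begin{theorem}[{\cite[Thm.~2.14]{bhm}}]\label{thm:genmin}
Let $U$ be a gen-minimal $\tau$-rigid module. Then $\Gen U={}^\perp\J(U)$, and $U$ is the sum of the indecomposable split projectives of this torsion class. In particular, $U$ is determined by $\J(U)$.
\end{theorem}

We also need the following variant of \cite[Lem.~1.2]{bhm2}.

\begin{lemma}\label{lem:unique}
Let $T=M\oplus P[1]$ and $T'=M'\oplus P'[1]$ be support $\tau$-rigid. If $\Gen M=\Gen M'$ and $\J(T)=\J(T')$, then $T=T'$.
\end{lemma}
\begin{proof}
By the first equality, the basic object $T''$ with $\add T''=\add(T\oplus T')$ is support $\tau$-rigid. By the second, $\J(T'')=\J(T)=\J(T')$. So the three objects have the same number of summands by Proposition~\ref{prop:reduction}(a).
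\end{proof}

\subsection{Grothendieck groups}

For a subcategory $\V$, let $K(\V)$ be the subspace of $K_0(\mods\Lambda)\otimes\mathbb R$ spanned by the classes of its objects. Each module $M$ defines a linear form $\theta_M$, its $g$-vector, by
$$\theta_M(N)=\dim\Hom(M,N)-\dim\Hom(N,\tau M);$$
see \cite[Prop.~2.4]{air}. Put $\theta_{P[1]}=-\theta_P$. The forms of the indecomposable summands of a support $\tau$-rigid object $T$ vanish on $\J(T)$, and they are linearly independent \cite[Thm.~5.1]{air}, \cite[Sect.~6]{dij}. Let $C(T)$ be the simplicial cone that they span.

\begin{lemma}\label{lem:K}
\begin{enumerate}[(a)]
\item The simple objects of a $\tau$-perpendicular category $\V$ have linearly independent classes. Thus $K(\V)=K_0(\V)\otimes\mathbb R$.
\item Let $\theta$ be in the relative interior of $C(M\oplus P[1])$. Then $N\in\Gen M$ if and only if $\theta$ is positive on every nonzero factor module of $N$.
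\item Let $X$ and $Y$ be indecomposable $\tau$-rigid modules with $\Hom(X,\tau Y)=0$. If $\theta_Y$ vanishes on $\J(X)$, then $X=Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $\V=\J(M)$. For $B\in\P({}^\perp\tau M)$ and $N\in\V$, we have $\theta_B(N)=\dim\Hom(f_MB,N)$. By Proposition~\ref{prop:reduction}(e), these forms include positive multiples of all the composition multiplicities in $\V$.

(b) A nonzero module in $\Gen M$ lies in ${}^\perp\tau M\cap P^\perp$ and receives a nonzero map from $M$, so $\theta$ is positive on it. If $N\notin\Gen M$, then $f_MN\neq0$ and $\theta(f_MN)\leq0$.

(c) By (a), the space $K(\J(X))$ is a hyperplane, so $\theta_Y=a\theta_X$ for some $a\neq0$. As $\theta_X(X)>0$ and $\theta_Y(X)\geq0$, we have $a>0$. Now use (b) and Lemma~\ref{lem:two}(a).
\end{proof}

\subsection{$\tau$-exceptional sequences}

A sequence $\X=(X_1,\dots,X_m)$ of indecomposable modules is \emph{$\tau$-exceptional} if each $X_i$ is $\tau$-rigid in $\V_i$, where $\V_m=\mods\Lambda$ and $\V_{i-1}=\J_{\V_i}(X_i)$. We call $\V_0\subset\dots\subset\V_m$ the \emph{flag} of $\X$, and let $\tes(\W)$ be the set of sequences with $\V_0=\W$. Indecomposable modules are gen-minimal, so Theorem~\ref{thm:genmin} shows that $X_i$ is determined by $\V_{i-1}$ and $\V_i$.

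Let $\SC(\W)$ be the set of support $\tau$-rigid objects $T$ with $\J(T)=\W$. Given an ordering $(T_1,\dots,T_m)$ of the summands of such an object, put $T_{>i}=T_{i+1}\oplus\dots\oplus T_m$ and
$$\pi(T_1,\dots,T_m)=\bigl(|\E_{T_{>1}}T_1|,\dots,|\E_{T_{>m-1}}T_{m-1}|,|T_m|\bigr).$$
By Proposition~\ref{prop:reduction}(b), this is the sequence in $\tes(\W)$ with flag $\V_i=\J(T_{>i})$, and each fibre of $\pi$ has at most $2^m$ elements. An ordering $(Y_1,\dots,Y_m)$ of a $\tau$-rigid module is a \emph{TF-ordering} if $Y_i\notin\Gen Y_{>i}$ for all $i$.

\begin{theorem}[{\cite[Thms.~1.2 and 5.1]{mt}}]\label{thm:omega}
Every $\tau$-rigid module has a TF-ordering. The map $\pi$ restricts to a bijection $\omega$ from the TF-orderings of the modules in $\SC(\W)$ to $\tes(\W)$. The $i$th term of $\omega(Y_1,\dots,Y_m)$ is $f_{Y_{>i}}Y_i$.
\end{theorem}

\subsection{Mutation of $\tau$-exceptional sequences}

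Left and right mutation of $\tau$-exceptional pairs, denoted $\varphi$ and $\psi=\varphi^{-1}$, are mutually inverse partial bijections which preserve $\tau$-perpendicular categories \cite[Thm.~0.1 and Cor.~5.3]{bhm}. A pair $(B,C)$ is \emph{left regular} if $C$ is projective or $C\notin\P({}^\perp\tau\E_C^{-1}B)$. Such a pair is in the domain of $\varphi$. The last term of $\varphi(B,C)$ is $\E_{C[1]}^{-1}B$ if $C$ is projective, and $\E_C^{-1}B$ otherwise \cite[Sect.~4]{bhm}.

If $\W$ has corank two, then a pair in $\tes(\W)$ is determined by its last term $C$, and we denote it by $\langle C\rangle$. The rule above and Proposition~\ref{prop:reduction} give the following, which is all that we need from the definition.

\begin{lemma}\label{lem:rule}
Let $\W$ have corank two, and let $A$ and $C$ be indecomposable modules. Then $\varphi\langle C\rangle=\langle A\rangle$ in each of the following cases:
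\begin{enumerate}[(a)]
\item $A\oplus C[1]\in\SC(\W)$;
\item $A\oplus C\in\SC(\W)$, with $A\notin\Gen C$ and $C\notin\P({}^\perp\tau A)$.
\end{enumerate}
By Lemma~\ref{lem:two}, case (b) applies whenever $A\oplus C\in\SC(\W)$ and $C\in\Gen A$.
\end{lemma}

For $1\leq i<m$, the operator $\varphi_i$ applies $\varphi$, computed in $\V_{i+1}$, to the pair $(X_i,X_{i+1})$. An \emph{orbit} is a class of the equivalence relation generated by the $\varphi_i$. We say that $\X'\in\tes(\W)$ is obtained from $\X$ by a \emph{replacement at $i$} if their flags agree except possibly at $\V_i$. Equivalently, $(X_i,X_{i+1})$ is replaced by a $\tau$-exceptional pair of $\V_{i+1}$ with $\tau$-perpendicular category $\V_{i-1}$. Applying a power of $\varphi_i$ is a replacement at $i$.

\section{Transitivity in the presence of a finite orbit}\label{sec2}

Fix a $\tau$-perpendicular subcategory $\W$ of corank $m\geq1$. Call two objects of $\SC(\W)$ \emph{adjacent} if they have $m-1$ summands in common. For $\W=0$, the following is \cite[Cor.~2.38]{air}.

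\begin{lemma}\label{lem:component}
A nonempty finite subset $\CC\subseteq\SC(\W)$ which is closed under adjacency equals $\SC(\W)$.
\end{lemma}
\begin{proof}
We work in the $m$-dimensional space of linear forms vanishing on $K(\W)$. Let $\Theta$ be the convex set of those which are nonnegative on every factor module of an object of $\W$. For $T=M\oplus P[1]\in\SC(\W)$, these factor modules lie in ${}^\perp\tau M\cap P^\perp$, so $C(T)\subseteq\Theta$. The cones $C(T)$ have dimension $m$, and their interiors are pairwise disjoint by Lemmas~\ref{lem:K}(b) and~\ref{lem:unique}.

Let $T=T'\oplus X\in\CC$ with $X$ indecomposable, and suppose that the facet $C(T')$ meets the interior of $\Theta$. Put $\V=\J(T')$. We claim that $\W$ is closed under factor objects in $\V$. Otherwise, let $N\in\V\setminus\W$ be a factor of an object of $\W$. Then $N\in{}^\perp\tau M\cap P^\perp$ and $\Hom(M,N)\neq0$, so $\theta_X(N)>0$. Evaluation at $N$ is therefore a nonzero linear function which is nonnegative on $\Theta$ and vanishes on $C(T')$, a contradiction.

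So $\W$ is a Serre subcategory of $\V$ of corank one, that is, $\W=\J_\V(Q)$ for an indecomposable projective $Q$ of $\V$. By Theorem~\ref{thm:genmin}, we have $|\E_{T'}X|=Q$. Hence $T$ is one of the two adjacent objects $T'\oplus\E_{T'}^{-1}(Q)$ and $T'\oplus\E_{T'}^{-1}(Q[1])$. Both belong to $\CC$, and their cones lie on opposite sides of $C(T')$.

Now let $D$ be the union of the cones of the objects of $\CC$, and let $T''\in\SC(\W)$. Choose a line segment from an interior point of one of these cones to an interior point $\theta$ of $C(T'')$. Since $\CC$ is finite, we may assume that the segment avoids their faces of codimension at least two, and that $\theta$ avoids their facets. The segment lies in the interior of $\Theta$. Its intersection with $D$ is closed, and is open in the segment by the previous paragraph. So $\theta$ is interior to the cone of an object of $\CC$, and this object must be $T''$.
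\end{proof}

\begin{corollary}\label{cor:closed}
Let $\OO\subseteq\tes(\W)$ be nonempty and finite. If $\pi^{-1}(\OO)$ is closed under transposing neighbouring terms, then $\OO=\tes(\W)$.
\end{corollary}
\begin{proof}
The set $\pi^{-1}(\OO)$ consists of all orderings of the objects in a nonempty finite set $\CC\subseteq\SC(\W)$. The flag of $\pi(T_1,\dots,T_m)$ does not depend on $T_1$, so $\CC$ is closed under adjacency. The result follows from Lemma~\ref{lem:component} and the surjectivity of $\pi$.
\end{proof}

The case division in the next proof follows \cite[Lem.~2.2]{bhm2}.

\begin{lemma}\label{lem:pairs}
If $m=2$ and $\OO\subseteq\tes(\W)$ is a finite orbit, then $\OO=\tes(\W)$.
\end{lemma}
\begin{proof}
Let $A\oplus C\in\SC(\W)$, with $A$ and $C$ indecomposable. By Corollary~\ref{cor:closed}, it suffices to show that $\langle|A|\rangle\in\OO$ if and only if $\langle|C|\rangle\in\OO$.

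If exactly one of $A$ and $C$ is a module, this follows from Lemma~\ref{lem:rule}(a). Suppose that both are modules and that they are not both projective. If one generates the other, then Lemma~\ref{lem:rule}(b) applies. If not, then it applies by Lemma~\ref{lem:two}(c), after exchanging $A$ and $C$ if necessary.

In the remaining cases, $P=|A|$ and $Q=|C|$ are projective and $\W=\J(P\oplus Q)$. By symmetry, we may assume that $\langle Q\rangle\in\OO$. Put $C_1=f_QP$. Then $C_1\oplus Q[1]\in\SC(\W)$ by Proposition~\ref{prop:reduction}, so $\langle C_1\rangle=\varphi\langle Q\rangle\in\OO$. Given $\langle C_j\rangle\in\OO$, write $\omega^{-1}\langle C_j\rangle=(C_{j+1},C_j)$. If $C_j\in\Gen C_{j+1}$, then $\langle C_{j+1}\rangle=\varphi\langle C_j\rangle\in\OO$ and $\Gen C_j\subsetneq\Gen C_{j+1}$, and we continue. Since $\OO$ is finite, we reach some $j$ with $C_j\notin\Gen C_{j+1}$. Then $C_{j+1}\oplus C_j$ is gen-minimal, so it equals $P\oplus Q$ by Theorem~\ref{thm:genmin}. As $C_1$ is a nonzero module in $\Gen C_j\cap Q^\perp$, we have $C_j=P$. Thus $\langle P\rangle\in\OO$.
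\end{proof}

\begin{proposition}\label{prop:transitive}
Suppose that $\tes(\W)$ contains a finite orbit $\OO$. Then $\OO=\tes(\W)$, and every replacement at $i$ is given by a power of $\varphi_i$.
\end{proposition}
\begin{proof}
For $\X\in\OO$, the pair $(X_i,X_{i+1})$ has a finite orbit in $\V_{i+1}$. By Lemma~\ref{lem:pairs}, applied in $\V_{i+1}$, every sequence obtained from $\X$ by a replacement at $i$ has the form $\varphi_i^a(\X)$. So $\OO$ is closed under replacements. Transposing $T_i$ and $T_{i+1}$ changes $\pi(T_1,\dots,T_m)$ by a replacement at $i$, and so Corollary~\ref{cor:closed} applies.
\end{proof}

Every indecomposable $\tau$-rigid module is the last term of a complete $\tau$-exceptional sequence. The case $\W=0$ therefore has the following consequence.

\begin{corollary}
An algebra is $\tau$-tilting finite if and only if some complete $\tau$-exceptional sequence has a finite orbit.
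\end{corollary}

\section{A bound for the number of mutations}\label{sec3}

In this section we prove our main result. We first bound the number of replacements, under the following condition on $\W$.
\begin{itemize}
\item[(R)] In the flag of every sequence in $\tes(\W)$, the category $\V_i$ is right finite in $\V_j$ for all $i<j$.
\end{itemize}

\begin{lemma}\label{lem:R}
Suppose that $\tes(\W)$ contains a finite orbit, or that $\Lambda$ is hereditary. Then {\rm(R)} holds, and every replacement at $i$ is given by a power of $\varphi_i$.
\end{lemma}
\begin{proof}
In the first case, Proposition~\ref{prop:transitive} gives the last assertion and shows that $\tes(\W)$ is finite. So only finitely many $\tau$-exceptional sequences of $\V_j$ have $\tau$-perpendicular category $\V_i$. Working in $\V_j$, we may thus choose a $\tau$-rigid module $M$ with $\J(M)=\V_i$ for which $\Gen M$ is maximal. Suppose that $M=M'\oplus X$ with $X\in\Gen M'$ indecomposable. By Proposition~\ref{prop:reduction}(c), we have $\E_{M'}X=Q[1]$ for a projective $Q$ of $\J(M')$, and $X'=\E_{M'}^{-1}Q$ is a module outside $\Gen M'$. Then $\J(M'\oplus X')=\V_i$ and $\Gen(M'\oplus X')\supsetneq\Gen M$, a contradiction. So $M$ is gen-minimal.

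In the hereditary case, each $\V_j$ is a hereditary module category, and mutation is the classical one \cite[Thm.~0.5]{bhm}. The wide subcategory of $\V_j$ generated by $X_{i+1},\dots,X_j$ is a hereditary module category of rank $j-i$. It and $\V_i$ are each other's perpendicular categories with respect to $\Hom$ and $\Ext^1$; see \cite{cb,rin} or \cite[App.~A]{hk}. Its basic projective generator is rigid and gen-minimal, which gives (R). Moreover, two pairs related by a replacement are complete exceptional sequences in the same hereditary module category of rank two. They differ by a power of $\varphi$ by \cite{cb,rin}.
\end{proof}

We assume (R) up to and including Proposition~\ref{prop:replacements}. Call $\V$ a \emph{flag member} if it occurs in the flag of a sequence in $\tes(\W)$. For such a category, let $U_\V$ be the gen-minimal $\tau_\V$-rigid module with $\J_\V(U_\V)=\W$. By Theorem~\ref{thm:genmin},
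\begin{equation}\label{eq:gen}
\V\cap\Gen U_\V=\V\cap{}^\perp\W.
\end{equation}
We write $U$ for $U_{\mods\Lambda}$. Note that all terms of the sequences in $\tes(\W)$ lie in ${}^\perp\W=\Gen U$.

\begin{definition}\label{def:length}
The \emph{relative length} $\lambda(M)$ of a module $M\in{}^\perp\W$ is the length of $\Hom(U,M)$ over $\End(U)$. If $M\neq0$, then $\lambda(M)\geq1$, and we put $\|M\|=\lfloor\log_2\lambda(M)\rfloor$.
\end{definition}

If $\W=0$, then $U=\Lambda$ and $\lambda$ is the composition length.

Decompose $U_\V=U_1\oplus\dots\oplus U_i$ into indecomposables. Let $R_j$ be the sum of the images of the radical maps $U_\V\to U_j$, and put $B_j=U_j/R_j$. This is the construction of \cite{asai,dij}, and we call $B_1,\dots,B_i$ the \emph{relative simples} of $\V$. If $\W=0$, they are the simple objects of $\V$.

\begin{lemma}\label{lem:coordinates}
With this notation, the following hold.
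\begin{enumerate}[(a)]
\item The $B_j$ are bricks in $\V\cap{}^\perp\W$, and their classes form a basis of $K(\V)/K(\W)$.
\item The coordinates $a_1,\dots,a_i$ of a module $M\in\V\cap{}^\perp\W$ in this basis are nonnegative integers, and $\lambda(M)=\sum_ja_j\lambda(B_j)$.
\item Let $X$ be indecomposable and $\tau_\V$-rigid, with $\W\subseteq\J_\V(X)$. If the $j$th coordinate vanishes on $\J_\V(X)$, then $X=U_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $R_j=U_j$, then Nakayama's lemma over $\End(U_j)$ shows that $U_j$ is generated by the other summands of $U_\V$. So $R_j\neq U_j$, and $\Hom(U_\V,R_j)$ consists exactly of the radical maps $U_\V\to U_j$. Since $R_j\in\V\cap\Gen U_\V$, we have $\Ext^1(U_\V,R_j)=0$. Hence $S_j=\Hom(U_\V,B_j)$ is the simple top of the projective $\End(U_\V)$-module $\Hom(U_\V,U_j)$. Also, an endomorphism of $B_j$ lifts to $U_j$, and it is zero or invertible according as the lift is radical or not. So $B_j$ is a brick.

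Let $\theta_j$ be the form $\theta_{U_j}$ computed in $\V$, divided by $\dim S_j$. It vanishes on $K(\W)$. For $M\in\V\cap{}^\perp\W$, equation~\eqref{eq:gen} gives $\theta_j(M)=\dim\Hom(U_j,M)/\dim S_j$, which is the multiplicity of $S_j$ in $\Hom(U_\V,M)$. In particular $\theta_j(B_k)=\delta_{jk}$. Since $K(\V)/K(\W)$ has dimension $i$ by Lemma~\ref{lem:K}(a), the $B_j$ give a basis with coordinate functions $\theta_j$. This proves (a) and the first part of (b).

Taking $\V=\mods\Lambda$, we see that $\lambda$ is the sum of the coordinate functions. So it extends to a linear form vanishing on $K(\W)$, and the rest of (b) follows. In (c), we have $X\in\Gen U_\V$ by~\eqref{eq:gen}, so Lemma~\ref{lem:K}(c) applies in $\V$.
\end{proof}

\begin{lemma}\label{lem:split}
The category $\V'=\J_\V(U_i)$ is a flag member, with $U_{\V'}=\bigoplus_{j<i}f_{U_i}U_j$. The relative simple of $\V'$ corresponding to $f_{U_i}U_j$ is $B_j$.
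\end{lemma}
\begin{proof}
Every ordering of $U_\V$ is a TF-ordering, so $\V'$ is a flag member. Write $f=f_{U_i}$ and $t=t_{U_i}$. By Proposition~\ref{prop:reduction}, the module $\bigoplus_{j<i}fU_j$ is $\tau_{\V'}$-rigid with $\tau$-perpendicular category $\W$. If $fU_j$ were generated by the other summands, then both $fU_j$ and $tU_j$ would lie in the torsion class of $\V$ generated by $U_\V/U_j$, and so would $U_j$. Hence the module is gen-minimal.

Let $j,k<i$. As $\Ext^1(U_k,tU_j)=0$, every map $fU_k\to fU_j$ is induced by a map $U_k\to U_j$. One is radical if and only if the other is, because the $fU_k$ are indecomposable and pairwise non-isomorphic. Since $tU_j\subseteq R_j$, the sum of the images of the radical maps to $fU_j$ is $R_j/tU_j$, and the quotient is $B_j$.
\end{proof}

Say that $\X\in\tes(\W)$ is \emph{split at $i$} if $X_i$ is a summand of $U_{\V_i}$. Every sequence is split at $1$. By Lemma~\ref{lem:split} and induction, $\X$ is split at $1,\dots,i$ if and only if $(X_1,\dots,X_i)=\omega_{\V_i}(U_1,\dots,U_i)$ for an ordering of $U_{\V_i}$. In that case, the relative simples of $\V_k$ are $B_1,\dots,B_k$ for all $k\leq i$. We call $\X$ \emph{standard} if it is split at every position, that is, if $\omega^{-1}(\X)$ is an ordering of $U$.

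\begin{lemma}\label{lem:dichotomy}
Let $\X\in\tes(\W)$ and $1\leq i<m$, and put $\V=\V_{i+1}$. Let $Y\oplus Z$ be the gen-minimal $\tau_\V$-rigid module with $\J_\V(Y\oplus Z)=\V_{i-1}$, where $Y$ and $Z$ are indecomposable. Consider the two sequences obtained by replacing $(X_i,X_{i+1})$ with $(f_ZY,Z)$ and with $(f_YZ,Y)$. If both are split at $i$, then $Y\oplus Z$ is a summand of $U_\V$.
\end{lemma}
\begin{proof}
We work in $\V$. Put $M=Z\oplus\E_Z^{-1}(U_{\J(Z)})$. This is a $\tau$-rigid module with $\J(M)=\W$, and by assumption it has $Y$ as a summand. No summand of $M$ other than $Z$ is generated by the remaining ones, since applying $f_Z$ would contradict the gen-minimality of $U_{\J(Z)}$. If $N\in{}^\perp\tau Z\cap{}^\perp\W$, then
$$f_ZN\in\J(Z)\cap{}^\perp\W\subseteq\Gen U_{\J(Z)}\subseteq\Gen M,$$
and hence $N\in\Gen M$.

Define $M'$ in the same way, with $Y$ and $Z$ exchanged. It is $\tau$-rigid, has $Z$ as a summand, and satisfies $\J(M')=\W$. So $M'\in{}^\perp\tau Z\cap{}^\perp\W\subseteq\Gen M$. By symmetry $\Gen M=\Gen M'$, and Lemma~\ref{lem:unique} gives $M=M'$. A summand generated by the remaining ones would have to equal both $Z$ and $Y$. Thus $M$ is gen-minimal, and $M=U_\V$.
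\end{proof}

For a flag member $\V$, let $\Phi(\V)$ be the sum of $\|B\|$ over its relative simples $B$. The \emph{potential} of $\X\in\tes(\W)$ is the nonnegative integer
$$\Phi(\X)=\Phi(\V_1)+\dots+\Phi(\V_{m-1}).$$

\begin{lemma}\label{lem:potential}
We have $\Phi(\X)\leq\sum_{j=1}^{m-1}(m-j)\|X_j\|$.
\end{lemma}
\begin{proof}
The form $\theta_{X_j}$, computed in $\V_j$, vanishes on $K(\V_{j-1})$ but not on $X_j$. So the classes of $X_1,\dots,X_i$ form a basis of $K(\V_i)/K(\W)$. The determinant of their coordinate matrix has a nonzero term, so we can number the relative simples of $\V_i$ in such a way that the $j$th coordinate of $X_j$ is nonzero for each $j\leq i$. Then $\lambda(B_j)\leq\lambda(X_j)$ by Lemma~\ref{lem:coordinates}(b). Hence $\Phi(\V_i)\leq\sum_{j\leq i}\|X_j\|$, and we sum over $i$.
\end{proof}

The following is the key step.

\begin{proposition}\label{prop:descent}
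If $\X\in\tes(\W)$ is not standard, then some replacement decreases its potential.
\end{proposition}
\begin{proof}
Let $i+1\geq2$ be the first position at which $\X$ is not split. Write $(X_1,\dots,X_i)=\omega_{\V_i}(U_1,\dots,U_i)$, so that $\V_k$ has relative simples $B_1,\dots,B_k$ for $k\leq i$. Transposing $U_k$ and $U_{k+1}$ is a replacement at $k$, and it changes the potential by $\|B_{k+1}\|-\|B_k\|$. We may therefore assume that
\begin{equation}\label{eq:sorted}
\|B_1\|\leq\dots\leq\|B_i\|.
\end{equation}
Let $\V$, $Y$ and $Z$ be as in Lemma~\ref{lem:dichotomy}. A replacement at $i$ can change $\V_i$ to $\J_\V(Y)$ or to $\J_\V(Z)$. We show that $\Phi$ is smaller than $\Phi(\V_i)$ on one of them.

\smallskip
Case 1: Suppose that $Y\oplus Z$ is a summand of $U_\V$. By Lemma~\ref{lem:split}, applied twice, the relative simples of $\V$ are $B_1,\dots,B_{i-1}$ and two modules $A_Y$ and $A_Z$ corresponding to $Y$ and $Z$. If the $A_Z$-coordinate of $B_i$ were zero, then this coordinate would vanish on $\V_i=\J_\V(X_{i+1})$. Lemma~\ref{lem:coordinates}(c) would give $X_{i+1}=Z$, whereas $\X$ is not split at $i+1$. The same holds for $A_Y$. Therefore
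$$\lambda(B_i)\geq\lambda(A_Y)+\lambda(A_Z).$$
We may assume that $\lambda(A_Y)\leq\lambda(A_Z)$, and then $\|A_Y\|<\|B_i\|$. The relative simples of $\J_\V(Z)$ are $B_1,\dots,B_{i-1},A_Y$, so $\Phi(\J_\V(Z))<\Phi(\V_i)$.

\smallskip
Case 2: Suppose that $Y\oplus Z$ is not a summand of $U_\V$. By Lemma~\ref{lem:dichotomy}, we may assume that $f_ZY$ is not a summand of $U_{\V'}$, where $\V'=\J_\V(Z)$. In particular $i\geq 2$. Let $A_1,\dots,A_i$ be the relative simples of $\V'$, and for $k<i$ let $a_{jk}$ be the $A_j$-coordinate of $B_k$. The $i\times(i-1)$ matrix $(a_{jk})$ has nonnegative integer entries and rank $i-1$. It has no zero row, by Lemma~\ref{lem:coordinates}(c) and the equality $\J_{\V'}(f_ZY)=\V_{i-1}$.

Using a nonzero term of a nonzero maximal minor, we number the rows so that $a_{kk}\geq1$ for all $k<i$. Choose $p$ with $a_{ip}\geq1$. By Lemma~\ref{lem:coordinates}(b), we have $\|A_k\|\leq\|B_k\|$ for $k<i$, and
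$$\lambda(A_p)+\lambda(A_i)\leq\lambda(B_p).$$
One of the two terms on the left is at most $\lambda(B_p)/2$. Together with~\eqref{eq:sorted}, this gives
$$\|A_p\|+\|A_i\|\leq2\|B_p\|-1\leq\|B_p\|+\|B_i\|-1.$$
Hence $\Phi(\V')<\Phi(\V_i)$.
\end{proof}

\begin{proposition}\label{prop:replacements}
Assume {\rm(R)}. Any $\X,\X'\in\tes(\W)$ are connected by at most $\Phi(\X)+\Phi(\X')+\binom m2$ replacements. There are two standard sequences which cannot be connected by fewer than $\binom m2$ replacements.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:descent}, at most $\Phi(\X)$ replacements make $\X$ standard, and likewise for $\X'$. Any two orderings of $U$ are connected by at most $\binom m2$ transpositions of neighbouring terms.

For the second statement we use flags of subspaces; compare \cite[Thm.~6.18]{heller}. Each sequence gives a complete flag $(K(\V_i)/K(\W))_i$ in a vector space of dimension $m$, and a replacement changes at most one of its members. The relative position to a fixed flag is a permutation, whose length then changes by at most one. By Lemmas~\ref{lem:coordinates}(a) and~\ref{lem:split}, an ordering of $U$ and its reverse give opposite flags. Their relative position has length $\binom m2$.
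\end{proof}

Our main result now follows.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a finite-dimensional algebra and $\W$ a $\tau$-perpendicular subcategory of corank $m$. Suppose that $\tes(\W)$ contains a finite orbit, or that $\Lambda$ is hereditary. Then mutation is transitive on $\tes(\W)$. More precisely, any $\X,\X'\in\tes(\W)$ satisfy
$$\X'=\varphi_{i_N}^{a_N}\cdots\varphi_{i_1}^{a_1}(\X)$$
for some $a_1,\dots,a_N\in\mathbb Z$, with $N$ bounded as in~\eqref{eq:bound}. If all terms of $\X$ and $\X'$ have relative length at most $\ell$, then $N\leq\binom m2(1+2\lfloor\log_2\ell\rfloor)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:R}, condition (R) holds and every replacement is given by a power of a mutation. Now combine Proposition~\ref{prop:replacements} with Lemma~\ref{lem:potential}.
\end{proof}

The theorem applies to every wide subcategory of a $\tau$-tilting finite algebra. Such an algebra has finitely many bricks \cite{dij}, and we obtain the following estimate for complete sequences.

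\begin{corollary}\label{cor:finite}
Let $\Lambda$ be $\tau$-tilting finite, and let $L$ be the largest length of a brick. Let $D$ be the least number such that any two complete $\tau$-exceptional sequences are connected by at most $D$ powers of mutations. Then
$$\binom n2\leq D\leq\binom n2\bigl(1+2\lfloor\log_2L\rfloor\bigr).$$
\end{corollary}
\begin{proof}
Relative simples are bricks, so $\Phi(\V_i)\leq i\lfloor\log_2L\rfloor$. Apply Lemma~\ref{lem:R} and Proposition~\ref{prop:replacements}.
\end{proof}

\section{Optimality of the bound}\label{sec4}

Our examples are built from expander graphs. By \cite{bol}, there are constants $d$ and $\varepsilon>0$ with the following property: for every $m\geq3$, there is a graph $G$ on $m$ vertices, with all degrees at most $d$, in which at least $\varepsilon\min(|A|,m-|A|)$ edges leave each set $A$ of vertices. (Finitely many small values of $m$ are accommodated by decreasing $\varepsilon$.)

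Fix such a graph, and a proper vertex colouring $\gamma$ with values in $\{0,\dots,d\}$. Replace each edge by two parallel arrows, and let $H$ be the path algebra. We choose the orientation so that the irreducible maps between projectives are $P_u\to P_v$, for adjacent vertices with $\gamma(u)<\gamma(v)$. Put $P(v,t)=\tau_H^{-t}P_v$ for $t\geq0$. These modules are distinct and form the preprojective component \cite[Ch.~VIII]{ass}. Each edge as above gives a path of double arrows
$$P(u,0)\to P(v,0)\to P(u,1)\to P(v,1)\to\cdots,$$
which we call its \emph{zigzag}. Every arrow of the component lies on a zigzag. For part (b) of the next lemma, see also \cite{kase}.

\begin{lemma}\label{lem:preprojective}
\begin{enumerate}[(a)]
\item All irreducible maps between the $P(v,t)$ are injective. The length of $P(v,t)$ is at most $b^{t+1}$, where $b=(2d+1)^{d+1}$.
\item Every preprojective tilting $H$-module has the form $\bigoplus_vP(v,h(v))$, where $|h(u)-h(v)|\leq1$ for adjacent $u$ and $v$.
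\item We have $[P(v,t)]\equiv[P_v]$ modulo $2K_0(\mods H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Give $P(v,t)$ the level $(d+1)t+\gamma(v)$, which increases along arrows. We use induction on the level of the target. An irreducible map to a projective is injective. If $Y\to\tau^{-1}X$ is irreducible, then $\dim X<\dim Y$ by induction. The almost split sequence gives $\dim\tau^{-1}X\geq2\dim Y-\dim X>\dim Y$, so the map is injective. The length of each module is at most one more than the sum of the lengths of its immediate predecessors, of which there are at most $2d$ with multiplicity. So a module of level $e$ has length at most $(2d+1)^e$.

(b) If $X$ equals or precedes $\tau Y$ on a zigzag, then $\Ext^1(Y,X)\cong D\Hom(X,\tau Y)\neq0$ by (a). So the $m$ summands of a preprojective tilting module lie in different $\tau$-orbits, and the inequality holds.

(c) Each summand of the middle term of an almost split sequence in the component occurs twice.
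\end{proof}

Fix $q\geq0$, and let $\Lambda$ be the one-point coextension of $H$ by $N=\tau_H^{-q}H$. Thus $\Lambda$ has one more simple module $S$, which is projective, and $\mods H=S^\perp$. The injective hull $I$ of $S$ satisfies $I/S=N$. It is an injective brick, so $\W=\add I$ is wide. Note that ${}^\perp\W=\mods H$.

\begin{lemma}\label{lem:example}
The category $\W$ is $\tau$-perpendicular of corank $m$. The modules in $\SC(\W)$ are the tilting $H$-modules whose summands have the form $P(v,t)$ with $t\leq q$. The set $\tes(\W)$ is finite, and all terms of its sequences have relative length at most $b^{q+1}$.
\end{lemma}
\begin{proof}
Consider a factor module $I^r/K$. Choose a summand $I^a$ of $I^r$ whose socle is a complement of $K\cap S^r$ in $S^r$. It embeds in $I^r/K$, and hence splits off, with complement in $\Gen N$. As $I$ is injective and $H$ is hereditary, an $H$-module $M$ therefore satisfies $\Ext^1_\Lambda(M,\Gen I)=0$ if and only if $\Ext_H^1(M,N)=0$. Moreover,
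$$\Ext^1_H(M,N)\cong D\Hom_H(\tau_H^{-q}H,\tau_HM)\cong D\tau_H^{q+1}M.$$
Using Proposition~\ref{prop:reduction}(d), we conclude that the $\tau$-rigid $\Lambda$-modules $M$ with $I\in\J(M)$ are the basic rigid $H$-modules with summands $P(v,t)$, $t\leq q$. If such a module has $m$ summands, then $\J(M)$ has rank one. Its only brick is then its simple object, so $\J(M)=\W$. This proves the first two statements, and finiteness follows from Theorem~\ref{thm:omega}.

The gen-minimal module in $\SC(\W)$ is $H$, so $\lambda$ is the composition length on $\mods H$. Each term of a sequence in $\tes(\W)$ is a factor of some $P(v,t)$ with $t\leq q$, and Lemma~\ref{lem:preprojective}(a) gives the last statement.
\end{proof}

For $\X\in\tes(\W)$, write $\omega^{-1}(\X)=(Y_1,\dots,Y_m)$ and $\bigoplus_jY_j=\bigoplus_vP(v,h_\X(v))$. Let $A_i(\X)$ be the set of the $m-i$ vertices corresponding to $Y_{i+1},\dots,Y_m$.

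\begin{lemma}\label{lem:boundary}
Suppose that the flags of $\X,\X'\in\tes(\W)$ have the same member $\V_i$. Then $A_i(\X)=A_i(\X')$. If $v$ belongs to this set and has a neighbour outside it, then $h_\X(v)=h_{\X'}(v)$.
\end{lemma}
\begin{proof}
Let $\chi$ be the Euler form of $H$, and put
$$\Gamma=\{x\in K_0(\mods H)\mid\chi(x,B)=0\text{ for all }B\in\V_i\cap\mods H\}.$$
Since $\V_i=\J(Y_{>i})$, both $\Hom(Y_j,-)$ and $\Ext^1(Y_j,-)$ vanish on $\V_i$ for $j>i$. So $\Gamma$ contains these $[Y_j]$. Its rank is at most $m-i$, because $\chi$ is nondegenerate and $X_1,\dots,X_i$ are $H$-modules in $\V_i$ with independent classes. The summands of a tilting module give a $\mathbb Z$-basis of $K_0(\mods H)$, so $\Gamma$ is generated by $[Y_{i+1}],\dots,[Y_m]$. By Lemma~\ref{lem:preprojective}(c), its reduction modulo $2$ is spanned by the $[P_v]$ with $v\in A_i(\X)$. Thus $\V_i$ determines $A_i(\X)$, and $[P(u,t)]\in\Gamma$ implies $u\in A_i(\X)$.

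Suppose that $v\in A_i(\X)$ and, say, $h_\X(v)<h_{\X'}(v)$. Let $u$ be any neighbour of $v$, and let $Z_0,\dots,Z_e$ be the part of their zigzag from $P(v,h_\X(v))$ to $P(v,h_{\X'}(v))$. Fix $B\in\V_i\cap\mods H$, and put $a_j=\chi(Z_j,B)$. Then $a_0=a_e=0$. Every predecessor of $Z_e$ in the component embeds in $Z_e$. Since $\Ext_H^1(Z_e,B)=0$ and $H$ is hereditary, $\chi(-,B)$ is nonnegative on these predecessors. So $a_j\geq0$, and the almost split sequence from $Z_{j-1}$ to $Z_{j+1}$ gives $a_{j-1}+a_{j+1}\geq2a_j$. A nonnegative convex sequence which vanishes at both ends is zero. Hence $[Z_1]\in\Gamma$, and so $u\in A_i(\X)$.
\end{proof}

Call a position $i$ \emph{central} if $m/4\leq i\leq3m/4$. There are at least $\max(2,m/3)$ central positions. Let $\bar h_\X$ be the mean value of $h_\X$, and put
$$r=\Bigl\lfloor\frac{\varepsilon m}{16d}\Bigr\rfloor,\qquad C=\frac{8d^2}{\varepsilon^2}+\frac d\varepsilon.$$

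\begin{lemma}\label{lem:mean}
Let $i$ be central. If $\X$ and $\X'$ are connected by a chain of replacements, at most $r$ of which are at $i$, then $|\bar h_\X-\bar h_{\X'}|\leq C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:boundary}, only the replacements at $i$ can change $A_i$. Each of them preserves $A_{i+1}$, and changes $A_{i+1}\cup\{x\}$ to $A_{i+1}\cup\{x'\}$ for some vertices $x$ and $x'$, possibly equal. Mark all these vertices. There are at most $2r$ of them. So at least $\varepsilon m/4-2dr\geq\varepsilon m/8$ edges join an unmarked vertex $v\in A_i(\X)$ to an unmarked vertex outside $A_i(\X)$. For such an edge, $h(v)$ is constant along the chain: use Lemma~\ref{lem:boundary} for $\V_{i+1}$ at the replacements at $i$, and for $\V_i$ at the others. Thus $g=h_\X-h_{\X'}$ vanishes on at least $\varepsilon m/(8d)$ vertices.

Let $\mu\in\mathbb Z$ be a median of $g$. For each integer $t\geq1$, the sets $\{g\geq\mu+t\}$ and $\{g\leq\mu-t\}$ have at most $m/2$ elements. Summing the expansion inequalities for these sets, and using Lemma~\ref{lem:preprojective}(b), we obtain
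$$\varepsilon\sum_v|g(v)-\mu|\leq\sum_{\text{edges }\{u,v\}}|g(u)-g(v)|\leq dm.$$
So the mean of $g$ differs from $\mu$ by at most $d/\varepsilon$. Restricting the first sum to the zeros of $g$ gives $|\mu|\leq8d^2/\varepsilon^2$.
\end{proof}

\begin{theorem}\label{thm:optimal}
There is an absolute constant $\kappa>0$ with the following property. For all $m\geq3$ and $\ell\geq1$, there are an algebra $\Lambda$ and a $\tau$-perpendicular subcategory $\W$ of corank $m$ such that:
\begin{enumerate}[(a)]
\item $\tes(\W)$ is finite, and all terms of its sequences have relative length at most $\ell$;
\item some two sequences in $\tes(\W)$ cannot be connected by fewer than $\kappa m^2(1+\log_2\ell)$ powers of mutations.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $\ell<b^{2C+2}$. Take $\Lambda=\Bbbk^m$ and $\W=0$. By Proposition~\ref{prop:replacements}, some two sequences require $\binom m2\geq m^2/3$ replacements. This suffices, since $\ell$ is bounded by an absolute constant.

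Otherwise, let $q$ be maximal with $b^{q+1}\leq\ell$, so that $q\geq2C$. Take $\Lambda$ and $\W$ as above. Then (a) holds by Lemma~\ref{lem:example}. Let $\X$ and $\X'$ correspond to TF-orderings of $H$ and $\tau_H^{-q}H$, so that $\bar h_\X=0$ and $\bar h_{\X'}=q$. Consider a chain of replacements from $\X$ to $\X'$.

Let $i$ be central, and suppose that $N_i$ of the replacements are at $i$. Singling out every $(r+1)$th of them, we divide the chain into $p=\lfloor N_i/(r+1)\rfloor$ single replacements and $p+1$ subchains with at most $r$ replacements at $i$. Lemma~\ref{lem:mean} applies to each subchain. It also applies to each single replacement, using another central position. Hence $q\leq(2p+1)C$, and so $p\geq q/(4C)$. It follows that
$$N_i\geq(r+1)p\geq\frac{\varepsilon mq}{64dC}.$$
Summing over the central positions, the chain has at least $\varepsilon m^2q/(192dC)$ replacements. As $q\geq1$ and $\log_2\ell<(q+2)\log_2b$, this gives (b).
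\end{proof}

We finish by showing that the logarithm is also needed for complete sequences.

\begin{proposition}\label{prop:complete}
Let $n\geq3$. There is a path algebra of rank $n$ with the following property. For each $\ell=(2n)^{3q}$, with $q$ a positive integer, there are two complete exceptional sequences, with terms of length at most $\ell$, which cannot be connected by fewer than
$$\frac{n^2\log_2\ell}{48\log_2(2n)}$$
powers of mutations.
\end{proposition}
\begin{proof}
Divide $n$ vertices into three ordered parts, of sizes $n_1\leq n_2\leq n_3\leq n_1+1$. Draw two arrows from $u$ to $v$ whenever the part of $u$ precedes that of $v$. The Weyl group is generated by involutions $s_v$, subject only to the commutation of those in the same part. The braid group $B_n$ acts on complete exceptional sequences by mutation. Passing to the reflections in the dimension vectors turns this into the Hurwitz action on $n$-tuples of reflections \cite{cb,is}.

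Let $\X$ be an exceptional sequence consisting of the simple modules, grouped by parts. Put $\X'=\Delta_n^{2q}\X$, where $\Delta_n^2\in B_n$ is the full twist. The full twist conjugates each reflection by the Coxeter element or, depending on conventions, by its inverse. The Coxeter element is a product of three involutions, one for each part, and each of these multiplies the $1$-norm of a vector by at most $1+2n_3\leq2n$. So the terms of $\X'$ have length at most $\ell$.

Suppose that $\beta\X=\X'$, where $\beta$ is a product of $N$ powers of standard generators. The $s_v$ are pairwise non-conjugate, so $\beta$ is a pure braid, with strands labelled by the vertices. Choose one vertex from each part. Sending the other $s_v$ to the identity defines a homomorphism from the Weyl group to $\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$. It shows that the braid $\beta'\in B_3$, obtained by forgetting the other strands, acts on the generating triple of this free product in the same way as $\Delta_3^{2q}$. The action of $B_3$ on the free product by automorphisms is faithful \cite{bih}, so $\beta'=\Delta_3^{2q}$.

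Recall that $B_3$ acts on the universal cover $\mathbb R$ of the real projective line $\mathbb R/\mathbb Z$, lifting the action of $\mathrm{PSL}_2(\mathbb Z)$. The standard generators have fixed points, and $\Delta_3^2$ is a translation by $\pm1$. A power of a generator therefore moves each point by less than $1$. Hence at least $q$ of the $N$ factors of $\beta$ involve two of the three chosen strands. There are $n_1n_2n_3$ choices of three vertices, and each factor is counted for at most $n_3$ of them. So $N\geq qn_1n_2\geq qn^2/16$, which is the stated bound.
\end{proof}

\begin{remark}
The algebras which give logarithmic growth in this section are $\tau$-tilting infinite. We leave open whether the number $D$ in Corollary~\ref{cor:finite} can be bounded in terms of the rank alone.
\end{remark}

\end{document}
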